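# Scalar-dominated Neutrinoless Double Beta Decay in Renormalizable SU(5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalizable $SU(5)$ model in which scalar exchange dominates neutrinoless double beta decay ($0\nu\beta\beta$). Its Higgs sector, $\mathbf{5+5+15+24+45}$, is smaller than that of the earlier proposal, whose enhancement we find to conflict with the electroweak $\rho$ parameter. Two softly broken $U(1)$ symmetries allow TeV-scale leptoquarks $S_3$ and $\tilde R_2$. All Yukawa matrices follow in closed form from the fermion masses and mixings, and the gauge couplings unify at one loop. If the electron is the $SU(5)$ partner of the down quark, all couplings cancel in the ratio of the scalar and light-neutrino amplitudes:

$$m_{ee}^{\rm eff}\simeq m_{ee}\left[1+(\Lambda_0/M_{\rm eff})^2\right].$$

Here $M_{\rm eff}$ is a mean leptoquark mass and $\Lambda_0\simeq5$–$9$ TeV, depending on the nuclear matrix elements. For normal ordering with a massless lightest neutrino, the $^{136}$Xe half-life falls below $10^{28}$ yr for all phases if $M_{\rm eff}\lesssim4$ TeV.

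## I. Introduction

Grand unification ties the violation of baryon number $B$ to that of lepton number $L$, because quarks and leptons share multiplets [1]. The scalars that give realistic fermion masses in $SU(5)$ [2] have leptoquark partners. These can mediate $0\nu\beta\beta$, but they also affect proton decay and neutrino masses. We ask whether their contribution to $0\nu\beta\beta$ can be observable once these effects are included.

Leptoquark mixing induces both a long-range $0\nu\beta\beta$ amplitude [3] and a one-loop neutrino mass [4]. Helo, Hirsch and Ota found that the mass mechanism wins for leptoquarks above about 750 GeV, unless their first-generation couplings exceed their third-generation ones [5]. Later studies found large effects by treating the couplings as free and assuming proton stability [6,7]. Loop-induced contributions are examined in Ref. [8].

In $SU(5)$ these couplings are not free. The neutrino mass loop with light $S_3$ and $\tilde R_2$ was embedded in $SU(5)$ in Refs. [9,10], and unification with a light $S_3$ was studied in Refs. [10,11]. There the diquark coupling of $S_3$ is simply left out.

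The closest work is by Dev, Goswami, Pachhar and Shukla [12]. They forbid that coupling with a $\mathcal Z_3$ symmetry and add a second $\mathbf{15}$ to enhance $0\nu\beta\beta$. They fit the fermion masses numerically, using loop corrections and Yukawa couplings up to 3.5, and do not impose unification.

We replace their second $\mathbf{15}$ by a $\mathbf 5$ and let the leptoquark loop generate the entire neutrino mass matrix. The data then force the inverted coupling hierarchy that Ref. [5] called for, with all leptoquark couplings below 0.1. To our knowledge this is the first $SU(5)$ model in which the scalar amplitude dominates consistently with neutrino masses, electroweak data, unification and proton decay.

Section II fixes notation and Section III defines the model. Section IV derives the amplitude. Sections V and VI give the parameters and predictions, Section VII compares with Ref. [12], and Section VIII concludes. All numbers are direct evaluations of the formulas shown.

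## II. Basic SU(5) framework

We use left-handed Weyl fields, color indices $\alpha,\beta$ and weak indices $a,b,c$, with $\epsilon_{12}=\epsilon^{12}=1$:

$$\mathbf{10}^{\alpha a}=\frac{q^{\alpha a}}{\sqrt2},\quad \mathbf{10}^{\alpha\beta}=\frac{\epsilon^{\alpha\beta\gamma}u^c_\gamma}{\sqrt2},\quad \mathbf{10}^{ab}=\frac{\epsilon^{ba}e^c}{\sqrt2},\quad \bar{\mathbf 5}_\alpha=d^c_\alpha,\quad \bar{\mathbf 5}_a=\epsilon_{ba}\ell^b .\tag{1}$$

The scalars are a $\mathbf{24}$, two quintets $\phi_{u,d}$, a $\mathbf{15}$ called $\chi$ and a $\mathbf{45}$ called $\Phi$. The last two contain

- $\chi$: $\Delta(1,3,1)$, $\tilde R_2(3,2,\frac16)$, $\Sigma(6,1,-\frac23)$;
- $\Phi$: $H_{45}(1,2,\frac12)$, $S_1'(3,1,-\frac13)$, $S_3^\dagger(3,3,-\frac13)$, $\tilde S_1(\bar3,1,\frac43)$, $R_2^\dagger(\bar3,2,-\frac76)$, $\mathbb S(\bar6,1,-\frac13)$, $O(8,2,\frac12)$.

The canonically normalized components that we need are

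$$\chi^{\alpha a}=\frac{\tilde R_2^{\alpha a}}{\sqrt2},\quad \Phi^{\alpha a}_b\supset\frac{(S_3^\dagger)^{\alpha a}_b}{\sqrt2},\quad \Phi^{\alpha a}_\beta\supset\frac{\delta^\alpha_\beta H_{45}^a}{2\sqrt6},\quad \Phi^{ab}_c=-\frac{3(\delta^a_cH_{45}^b-\delta^b_cH_{45}^a)}{2\sqrt6}.\tag{2}$$

## III. A model with softly broken U(1)×U(1)

We impose two global symmetries with the following charges:

| $\mathbf{10}$ | $\bar{\mathbf 5}$ | $\phi_u$ | $\phi_d,\ \Phi$ | $\chi$ | $\mathbf{24}$ |
|---|---|---|---|---|---|
| $(1,0)$ | $(0,1)$ | $(-2,0)$ | $(1,1)$ | $(0,-2)$ | $(0,0)$ |

One combination is of Peccei–Quinn type, as used against diquark couplings in Ref. [13]. The allowed Yukawa terms are

$$-\mathcal L_Y=\tfrac14Y_u\epsilon_{ijklm}\mathbf{10}^{ij}\mathbf{10}^{kl}\phi_u^m+\sqrt2\,Y_5\mathbf{10}^{ij}\bar{\mathbf5}_i\phi_{d}^{j*}+Y_{45}\mathbf{10}^{ij}\bar{\mathbf5}_k(\Phi^{ij}_k)^*+\tfrac1{\sqrt2}Y_{15}\bar{\mathbf5}_i\bar{\mathbf5}_j\chi^{ij}+{\rm h.c.},\tag{3}$$

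with $Y_u$ and $Y_{15}$ symmetric. Both symmetries are broken softly at the TeV scale:

$$V_{\rm soft}=m^2\phi_u^\dagger\phi_d+\mu_0\,\Phi^{ij}_k\Phi^{lk}_i\chi^*_{jl}+{\rm h.c.}\tag{4}$$

The term $\phi_d\phi_d\chi^*$ has the same charges as the second one and may be added. It always involves a GUT-mass field and plays no role below. The unbroken subgroup is the center of $SU(5)$ times fermion parity, so there is no axion and there are no domain walls.

The *light* scalars are $H_u\subset\phi_u$, $H_d$, $S_3$, $\tilde R_2$, $O$, $\Sigma$ and $\tilde S_1$. The light doublet $H_d$ has components $\cos\theta$ in $\phi_d$ and $\sin\theta$ in $\Phi$. All other scalars are at or above $10^{13}$ GeV. Appendix C shows that the renormalizable potential permits this spectrum. We write $\langle H_d^0\rangle=v_d/\sqrt2$, with $v_d=v\cos\beta$ and $v=246$ GeV.

### A. Charged fermion masses

Put the flavor index of the $\mathbf{10}$ first in both $Y_d$ and $Y_e$. At the unification scale $M_X$, Eqs. (1)–(3) give

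$$Y_d=\cos\theta\,Y_5+\frac{\sin\theta}{2\sqrt3}Y_{45},\qquad Y_e=\cos\theta\,Y_5-\frac{3\sin\theta}{2\sqrt3}Y_{45}.$$

These relations invert to

$$Y_5=\frac{3Y_d+Y_e}{4\cos\theta},\qquad Y_{45}=\frac{\sqrt3\,(Y_d-Y_e)}{2\sin\theta}.\tag{5}$$

We work in the basis where $Y_d$ is diagonal. There the choice $Y_u=V^T{\rm diag}(y_u,y_c,y_t)V$ reproduces the up-quark masses and the CKM matrix $V$. The charged sector is thus exact at tree level.

### B. Neutrino mass

At the TeV scale the leptoquark interactions are

$$-\mathcal L\supset y_{ij}\,q_i^a\ell_j^bS_{3,ab}+f_{ij}\,d^c_i\,\epsilon_{ab}\ell^a_j\tilde R_2^b+\mu\,S_{3,ab}\tilde R_2^a\tilde H_d^b+{\rm h.c.},\tag{6}$$

where $S_{3,ab}$ is symmetric and $\tilde H^b=\epsilon^{bc}H_c^*$. At $M_X$ we have $y=Y_{45}$ and $f=Y_{15}$.

Inserting Eq. (2) into Eq. (4) gives

$$\Phi^{i\alpha}_k\Phi^{ak}_i\supset\Big(\frac{\sqrt3}{4}+\frac1{4\sqrt3}\Big)(S_3^\dagger)^{\alpha a}_bH_{45}^b .$$

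Hence $|\mu|=\sqrt{2/3}\,|\mu_0|\sin\theta$, which is nonzero. We take $\mu$ real.

The type-II seesaw is suppressed by $\mu_0/M_X^2$ and is negligible. Let $M_S$ and $M_R$ be the masses of $S_3$ and $\tilde R_2$, and let $D={\rm diag}(m_d,m_s,m_b)$. The down-quark loop [4,9], rederived in Appendix B, gives

$$M_\nu=\kappa\,(y^TDf+f^TDy),\qquad \kappa=\frac{3\mu v_dI}{32\sqrt2\,\pi^2},\qquad I=\frac{\ln(M_R^2/M_S^2)}{M_R^2-M_S^2}.\tag{7}$$

Since $y$ is fixed by Eq. (5), this is a linear equation for the symmetric matrix $f$. Write $Dy=PTP^{-1}$, with $T$ triangular and eigenvalues $a_i$. In terms of $f'=P^TfP$ the map becomes $f'\mapsto\kappa(T^Tf'+f'T)$. It is triangular, with diagonal entries $\kappa(a_i+a_j)$.

Every neutrino mass matrix is therefore obtained for exactly one $f$, provided that no $a_i+a_j$ vanishes. For diagonal $y$,

$$f_{ij}=\frac{(M_\nu)_{ij}}{\kappa\,(a_i+a_j)},\qquad a_i=m_iy_{ii}.\tag{8}$$

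By Eq. (5), $a_1\ll a_2\ll a_3$. The neutrino mass matrix has no such hierarchy, so $f_{11}$ is by far the largest entry of $f$. This is the entry that enters $0\nu\beta\beta$.

### C. Baryon number

The Yukawa couplings of the light scalars allowed by the charges are

$$qu^cH_u,\quad qd^cH_d^\dagger,\quad e^c\ell H_d^\dagger,\quad qd^cO^\dagger,\quad q\ell S_3,\quad e^cd^c\tilde S_1^\dagger,\quad d^c\ell\tilde R_2,\quad d^cd^c\Sigma .$$

They conserve $B$ if $S_3^\dagger,\tilde S_1,\tilde R_2,\Sigma$ carry $B=\frac13,-\frac13,\frac13,\frac23$, respectively.

Let $N$ be the number of upper minus lower $SU(5)$ indices of a scalar, so that $N=1$ for $\phi_{u,d}$ and $\Phi$, and $N=2$ for $\chi$. Each light scalar satisfies

$$B=\tfrac15N-\tfrac25Y,\tag{9}$$

where $Y$ is hypercharge. A gauge-invariant monomial in these fields thus has $B=N/5$.

Consider a monomial with net numbers $(n_1,n_2,n_3)$ of fields from $\phi_u$, from $\phi_d$ or $\Phi$, and from $\chi$. Its charges are $(n_2-2n_1,\;n_2-2n_3)$ and $N=n_1+n_2+2n_3$. There are three cases.

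1. A neutral monomial has $n_2=2n_1=2n_3$, so $B=n_1$ and its dimension is at least $4|n_1|$. Up to dimension four, only $(1,2,1)$ and its conjugate violate $B$.
2. The only quadratic monomial with the charges of the $m^2$ term is $(-1,1,0)$. It has $B=0$.
3. The cubic monomials with the charges of the $\mu_0$ term are $(0,2,-1)$, which has $B=0$, and $(-1,0,-2)$. Hypercharge restricts the latter to $(H_u\tilde R_2\Sigma)^\dagger$, which contains no color singlet.

The only renormalizable source of $B$ violation among the light fields is therefore the class of quartics $\Phi\Phi\chi\phi_u$. We call their couplings $\lambda_B$. The class includes $S_3^\dagger S_3^\dagger\tilde R_2H_u$, which induces proton decay [14]. No family-universal phase symmetry compatible with Eq. (3) forbids it, and the $\mathcal Z_3$ of Ref. [12] also allows it.

Small $\lambda_B$ is nevertheless stable under radiative corrections. Treat the Yukawa matrices as spurions of the flavor symmetry $U(3)_{10}\times U(3)_{\bar5}$ and of the scalar phases. An additive correction then needs at least four Yukawa matrices, and has the form

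$$\delta\lambda_B\sim\frac{1}{16\pi^2}{\rm Tr}\big(Y_{45}^\dagger Y_uY_{45}^*Y_{15}\big),\tag{10}$$

or the same with $Y_{45}\to Y_5$. Equation (8) makes this trace tiny, because $f$ is smallest where $y$ and $Y_u$ are largest.

It remains to consider operators generated by the heavy fields. One element of $U(1)\times U(1)$ multiplies all fermions by $i$ and all charged scalars by $-1$. It acts on a Lorentz-invariant light-field operator of dimension $d$ as $(-1)^d$, and only $\mu_0$ is odd under it. There are consequently no GUT-scale cubic couplings among the light fields, and no dimension-five operators with coefficient $1/M_{\rm heavy}$.

All $B$ violation other than $\lambda_B$ is thus suppressed by $1/M_{\rm heavy}^2$. This includes the diquark coupling of $S_3$, which is proportional to $m^2/M_{\rm heavy}^2$.

## IV. Contribution to $0\nu\beta\beta$

Integrating out the leptoquarks (Appendix B) gives

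$$\mathcal L=\frac1{v^2}\Big[C_S\,(\bar u_Ld_R)(\bar e_L\nu_L^c)+C_T\,(\bar u_L\sigma^{\mu\nu}d_R)(\bar e_L\sigma_{\mu\nu}\nu_L^c)\Big]+{\rm h.c.},$$

$$C_S=-\frac{\mu v_dv^2\,(y_{ue}f_{de})^*}{4\sqrt2\,M_S^2M_R^2},\qquad C_T=\tfrac34C_S,\qquad y_{ue}=\sum_iV_{ui}^*y_{ie}.\tag{11}$$

This agrees with Ref. [6] after a change of normalization.

Let $m_{ee}=(M_\nu)_{ee}^*$. For these operators the master formula of Ref. [15] reads

$$T_{1/2}^{-1}=g_A^4G_{01}V_{ud}^4\mathcal M^2\frac{|m_{ee}^{\rm eff}|^2}{m_e^2},\qquad m_{ee}^{\rm eff}=m_{ee}+\frac{B_0M_{PS}C_S-m_NM_{T6}C_T}{V_{ud}\mathcal M}.\tag{12}$$

Here $B_0=2.7$ GeV, and the coefficients are evaluated at 2 GeV. The nuclear matrix elements (NMEs) obey $\mathcal M>0$ and $M_{PS}<0$ (Appendix A).

Define $r=m_d(2\,{\rm GeV})/m_d$, where $m_d$ is the mass at the leptoquark scale. QCD running multiplies $C_S$ by $r$ and $C_T$ by $r^{-1/3}$ [15].

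Equations (7) and (11) contain the same factor $\mu v_d$. Eliminating it gives, at the leptoquark scale,

$$C_S=-\frac{4\pi^2v^2}{3M_{\rm eff}^2}\,2\kappa\,(y_{ue}f_{de})^*,\qquad M_{\rm eff}^2\equiv\frac{\ln(M_R^2/M_S^2)}{M_S^{-2}-M_R^{-2}}.\tag{13}$$

The mass $M_{\rm eff}$ lies between $M_S$ and $M_R$.

We now make our one flavor assumption: **the electron is the partner of the down quark in both the $\mathbf{10}$ and the $\bar{\mathbf5}$.** In other words, $Y_e$ is block diagonal, with the electron in the 11 entry and an arbitrary 2–3 block. Reference [11] adopts the same ansatz to suppress first-generation flavor violation.

Equation (5) then gives $y_{se}=y_{be}=0$. Gauge running is flavor blind and preserves these zeros. The top Yukawa coupling acts in the same way on the $q$ leg of $Y_d$ and of $y$, and its effect is negligible here. It follows that

$$y_{ue}=V_{ud}\,y_{de},\qquad m_{ee}=2\kappa\,m_d\,(y_{de}f_{de})^* .$$

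Substituting into Eqs. (12) and (13) gives our main result:

$$\boxed{\;m_{ee}^{\rm eff}=m_{ee}\left[1+(1-t)\frac{\Lambda_0^2}{M_{\rm eff}^2}\right],\qquad \Lambda_0^2=\frac{4\pi^2v^2B_0\,r^2}{3\,m_d(2\,{\rm GeV})}\,\frac{|M_{PS}|}{\mathcal M}\;}\tag{14}$$

The tensor operator enters through

$$t=\frac34\,r^{-4/3}\,\frac{m_NM_{T6}}{B_0M_{PS}} .$$

The Yukawa couplings, $\mu$, $\beta$, $\theta$ and all phases have dropped out. For $|t|<1$, which holds for all the NME sets below, the interference is constructive. Corrections to the matching are of order $v^2/M_{S,R}^2$ or of higher loop order. Without the flavor assumption, Eqs. (7), (12) and (13) still give the amplitude, but it then depends on the mixing matrices.

## V. Parameter fitting

The Yukawa sector needs no numerical fit, since Eqs. (5) and (7) solve it. We only have to choose the scalar spectrum.

| Field | $(b_1,b_2,b_3)$ | Mass |
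|---|---|---|
| Second doublet | $(\frac1{10},\frac16,0)$ | 3 TeV |
| $S_3$ | $(\frac15,2,\frac12)$ | 3 TeV |
| $\tilde R_2$ | $(\frac1{30},\frac12,\frac13)$ | 3 TeV |
| $O$ | $(\frac45,\frac43,2)$ | 100 TeV |
| $\Sigma$ | $(\frac8{15},0,\frac56)$ | 100 TeV |
| $\tilde S_1$ | $(\frac{16}{15},0,\frac16)$ | solved for below |
| $\mathbb S$ | $(\frac2{15},0,\frac56)$ | $10^{13}$ GeV |

The remaining scalars are at $M_X$.

**Unification.** Let $L=\ln(M_X/M_Z)$. At one loop,

$$\alpha_X^{-1}=\alpha_i^{-1}(M_Z)-\frac1{2\pi}\Big[b_i^{\rm SM}L+\sum_\phi b_i^\phi\ln\frac{M_X}{M_\phi}\Big],$$

with $b^{\rm SM}=(\frac{41}{10},-\frac{19}6,-7)$ and $\alpha_i^{-1}(M_Z)=(59.02,\,29.58,\,8.47)$. With $\tilde L=\ln(M_X/M_{\tilde S_1})$, the two differences of these equations are

$$\tfrac{76}{15}L+\tfrac{16}{15}\tilde L=180.22,\qquad \tfrac{10}3L-\tfrac16\tilde L=107.36 .$$

Their solution is $L=32.85$ and $\tilde L=12.9$, that is,

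$$M_X=1.7\times10^{16}\ {\rm GeV},\qquad M_{\tilde S_1}=4\times10^{10}\ {\rm GeV},\qquad \alpha_X^{-1}=28.2 .\tag{15}$$

**Yukawa couplings.** Running from $M_X$ to 3 TeV multiplies each coupling by $\exp\sum_ic_iJ_i$, where

$$J_i=\int\frac{\alpha_i}{4\pi}\,d\ln Q=(0.056,\,0.078,\,0.114).$$

The coefficients $c_i$ are $(\frac14,\frac94,8)$ for $Y_d$, $(\frac94,\frac94,0)$ for $Y_e$ and $(\frac12,\frac92,4)$ for $y$. At 3 TeV, Eq. (5) becomes

$$y=\frac{\sqrt3}{2\sin\theta}\,(0.765\,Y_d-1.71\,Y_e).\tag{16}$$

Appendix E gives a benchmark with $\tan\beta=2$, $\theta=\pi/4$ and $\mu=3$ TeV. Its largest leptoquark couplings are $y_{33}=0.075$ and $f_{11}=0.036$.

**Proton decay.** Gauge boson exchange requires $M_X\gtrsim5\times10^{15}$ GeV [11], which Eq. (15) satisfies. Scalar effects of order $1/M_{\rm heavy}^2$ are safe for $M_{\rm heavy}\gtrsim10^{12}$ GeV [9].

For $\lambda_B$ we give an order-of-magnitude estimate. The leading effect is the one-loop four-fermion operator of Ref. [14]. We conservatively replace the light-quark mass in it by 1 GeV and use the largest couplings available to light quarks:

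$$C_p\lesssim\frac{\lambda_B\,v\,(1\,{\rm GeV})}{16\pi^2M_S^4}\;y_{22}\max_{ij}|y_{ii}f_{ij}|\simeq10^{-22}\lambda_B\ {\rm GeV}^{-2}.$$

The lifetime limits require $C_p\lesssim10^{-31}\,{\rm GeV}^{-2}$, so $\lambda_B\lesssim10^{-9}$ suffices. Equation (10) gives $\delta\lambda_B\sim10^{-12}$. No cancellation is therefore needed to keep $\lambda_B$ small enough.

## VI. Model predictions for $0\nu\beta\beta$

We take $m_d(2\,{\rm GeV})=4.70$ MeV and $r=2.2$, so that

$$\Lambda_0^2=(47.1\ {\rm TeV})^2\,|M_{PS}|/\mathcal M .$$

The factor $r$ varies by less than about 10% over the masses considered. Because $M_{T6}$ contains undetermined low-energy constants, we set $t=0$ for central values. We treat its known part as an uncertainty of either sign.

The oscillation parameters [16] are

$$\Delta m^2_{21}=7.49\times10^{-5}\,{\rm eV}^2,\quad \Delta m^2_{31}=2.534\times10^{-3}\,{\rm eV}^2,\quad s_{12}^2=0.307,\quad s_{13}^2=0.02195 .$$

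For normal ordering (NO) with $m_1=0$ they give $1.49\le|m_{ee}|\le3.70$ meV. Inverted ordering (IO) has $|m_{ee}|\ge18.4$ meV.

The KamLAND-Zen limit, $T_{1/2}>3.8\times10^{26}$ yr [17], corresponds to $|m_{ee}^{\rm eff}|<140\ {\rm meV}/\mathcal M$. A half-life of $10^{28}$ yr, the target of ton-scale searches [18], corresponds to $27.2\ {\rm meV}/\mathcal M$. Equation (14) then gives the following results for $^{136}$Xe.

| | IBM-2 | QRPA | Shell | CDFT |
|---|---|---|---|---|
| $\Lambda_0$ [TeV] | 6.6 | 9.2 | 7.3 | 4.9 |
| Size of $t$ | 0.20 | 0.17 | 0.22 | 0.45 |
| NO, $m_1=0$: lower limit on $M_{\rm eff}$ [TeV] | 1.6 | 2.5 | 1.8 | 1.5 |
| NO, $m_1=0$: largest $M_{\rm eff}$ with $T_{1/2}<10^{28}$ yr [TeV] | 4.1 | 6.9 | 4.7 | 4.4 |
| IO: lower limit on $M_{\rm eff}$ [TeV] | 9.4 | 22 | 11 | excluded |
| Benchmark $m_{ee}^{\rm eff}$ [meV] | 8.7 | 15.7 | 10.4 | 5.5 |
| Benchmark $T_{1/2}$ [$10^{27}$ yr] | 3.8 | 0.72 | 2.4 | 3.8 |
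| Same, light neutrinos only [$10^{27}$ yr] | 130 | 79 | 110 | 51 |

The three rows of mass limits hold for every choice of phases. The benchmark has $m_{ee}=1.49$ meV, the least favorable value for $m_1=0$. Scalar exchange raises its decay rate by a factor between 13 and 110. The resulting half-life is allowed today and is within ton-scale reach.

Muon conversion provides a second test. By Eqs. (7), (8) and (16), for $M_S=M_R=M$ the combination $f_{11}f_{12}/M^2$ depends on the mass scale only through $M/\mu$, up to logarithms. For the benchmark $y$ and NO with $m_1=0$, Appendix D gives

$$\mathcal R^{\rm Al}_{\mu\to e}\simeq\big(2\times10^{-15}\ \text{to}\ 1\times10^{-13}\big)\left(\frac{\sqrt2\,M\sin\theta}{\mu}\right)^4,\tag{17}$$

where the range covers all phases. For $\mu\sim M$ this lies above the design sensitivity of Mu2e [19].

## VII. Comparison with the triplet-induced enhancement

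In Ref. [12], $S_3$ and $\tilde R_2$ mix through a triplet $\Delta_2$ in the second $\mathbf{15}$. With that paper's cubic coupling $\eta$ and its quartic coupling set to one, its Wilson coefficient can be written as

$$\epsilon=\frac{2\,v_\Delta v^3\,(Y_{15})_{11}(Y_{45})_{11}}{M_R^2M_S^2},\qquad v_\Delta=\frac{\eta v^2}{M_{\Delta_2}^2}.\tag{18}$$

Up to a group factor, $v_\Delta$ is the induced vacuum expectation value of $\Delta_2$. Two constraints not imposed there then apply.

**The $\rho$ parameter.** Since $\rho\simeq1-2v_\Delta^2/v^2$, electroweak data limit $v_\Delta$ to a few GeV [20]. The first benchmark of Ref. [12] has $\eta=9.5\times10^{16}$ GeV, and its quoted $0\nu\beta\beta$ limit is $M_{\Delta_2}=4.7\times10^9$ GeV. These values give $v_\Delta\approx260$ GeV.

Take instead $v_\Delta=5$ GeV, together with the largest couplings (3.5 and 0.02) and the masses (2 TeV and $10^3$ TeV) used there. Then $\epsilon=2.6\times10^{-12}$. With that paper's NME ratio, the shift of $m_{ee}$ is $0.068\,m_N\epsilon\simeq0.2$ meV. It stays below 1 meV after including both diagrams and QCD running.

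**The neutrino mass.** The same mixing generates the loop in Eq. (7). Those masses give $M_{\rm eff}\simeq7$ TeV. Up to group factors, the down-quark loop therefore contributes to $m_{ee}$ about as much as scalar exchange does. For the first benchmark, the bottom-quark loop in $(M_\nu)_{33}$ is larger by

$$\left|\frac{m_b\,(Y_{45})_{33}(Y_{15})_{33}}{m_d\,(Y_{45})_{11}(Y_{15})_{11}}\right|\simeq2\times10^4 .$$

A scalar amplitude of 10 meV would thus come with a neutrino mass of order 100 eV.

Neither problem arises in our model. The mixing comes from a doublet, and the loop is itself the observed neutrino mass.

## VIII. Conclusions

Scalar exchange can dominate $0\nu\beta\beta$ in a renormalizable $SU(5)$ theory with exact fermion masses, unified gauge couplings and a sufficiently long-lived proton. When the electron is aligned with the down quark, Eq. (14) fixes the enhancement in terms of the two leptoquark masses alone. Leptoquarks below about 4 TeV then bring normal ordering with a massless neutrino within ton-scale reach, and predict an observable rate of $\mu\to e$ conversion for $\mu\sim M$.

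The construction has limitations. The alignment is an assumption. The mass splittings are tuned, as in Refs. [9–12]. The coupling $\lambda_B$ must be chosen small, although that choice is radiatively stable, and its bound is an estimate. Unification is established at one loop. We have not studied the running of the scalar quartics or the global minimum of the potential.

## Appendix A: NMEs and phase space factor

The NME combinations in Eq. (12) are [15]

$$\mathcal M=-\frac{M_F}{g_A^2}+M_{GT}+M_T+\frac{2m_\pi^2g_\nu^{NN}}{g_A^2}M_{F,sd},$$

$$M_{PS}=\tfrac12M_{GT}^{AP}+M_{GT}^{PP}+\tfrac12M_T^{AP}+M_T^{PP},$$

$$M_{T6}=-\frac{8g_T}{g_M}\big(M_{GT}^{MM}+M_T^{MM}\big)+\dots$$

The dots denote terms with unknown constants. We use $g_A=1.271$, $g_T=0.99$, $g_M=4.7$, $g_\nu^{NN}=-92.9\ {\rm GeV}^{-2}$ and $G_{01}=1.5\times10^{-14}\,{\rm yr}^{-1}$. The $^{136}$Xe NMEs of Ref. [21], as tabulated in Ref. [12], give:

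| | IBM-2 | QRPA | Shell | CDFT |
|---|---|---|---|---|
| $\mathcal M$ | 5.07 | 6.49 | 5.39 | 8.09 |
| $M_{PS}$ | −0.100 | −0.250 | −0.130 | −0.087 |
| $M_{T6}$ (known part) | −0.215 | −0.453 | −0.320 | −0.428 |

## Appendix B: Tree and loop matching

Write $S_{3,11}=S^{-2/3}$ and $S_{3,12}=S^{1/3}/\sqrt2$. After electroweak breaking, Eq. (6) contains

$$-\mathcal L\supset y\Big[u\nu\,S^{-2/3}+\frac{ue+d\nu}{\sqrt2}S^{1/3}\Big]+f\,d^c\big[\nu R^{-1/3}-eR^{2/3}\big]+\frac{\mu v_d}{\sqrt2}\Big[S^{-2/3}R^{2/3}+\frac{S^{1/3}R^{-1/3}}{\sqrt2}\Big]+{\rm h.c.}$$

Eliminating the scalars to first order in $\mu$ gives

$$\mathcal L=\frac{\mu v_d\,yf}{\sqrt2M_S^2M_R^2}\Big[(u\nu)(d^ce)-\tfrac12(ue)(d^c\nu)-\tfrac12(d\nu)(d^c\nu)\Big]+{\rm h.c.}\tag{B1}$$

Let $\mathcal O_S$ and $\mathcal O_T$ be the scalar and tensor operators of Section IV. The Fierz identities are

$$[(u\nu)(d^ce)]^\dagger=-\tfrac12\mathcal O_S-\tfrac18\mathcal O_T,\qquad [(ue)(d^c\nu)]^\dagger=-\tfrac12\mathcal O_S+\tfrac18\mathcal O_T .$$

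The first two terms of Eq. (B1) therefore give $-\frac14(\mathcal O_S+\frac34\mathcal O_T)$, which is Eq. (11).

For the neutrino mass we close the quark line in the last term. Its scalar part is $(d\nu)(d^c\nu)\to-\frac12(dd^c)(\nu\nu)$. At Euclidean momentum $k$, the contraction of $dd^c$ is $-2N_cm_i/k^2$, and the scalar propagators are $(k^2+M_{S,R}^2)^{-1}$. The loop integral is

$$\int\frac{d^4k}{(2\pi)^4}\frac1{k^2(k^2+M_S^2)(k^2+M_R^2)}=\frac{I}{16\pi^2}.$$

The result is $-\mathcal L=\kappa\sum_im_iy_{ij}f_{ik}\,\nu_j\nu_k+{\rm h.c.}$ Equating this to $\frac12\nu^TM_\nu\nu+{\rm h.c.}$ gives Eq. (7).

## Appendix C: Scalar spectrum

Couplings to the $\mathbf{24}$ give independent masses to the components of $\phi_u$, $\phi_d$ and $\chi$. They also give independent $\phi_d$–$\Phi$ mixing terms for the doublets and the triplets. The masses within $\Phi$ obey one relation [11], which we rederive.

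Let $n$ be the number of upper weak indices of $\Phi^{ij}_k$. Set $w=1$ if $k$ is a weak index and $w=0$ otherwise. At most two insertions of $\langle\mathbf{24}\rangle$ give

$$V=\sum F(n,w)\,|\Phi^{ij}_k|^2+g\sum_j\Big|\sum_\alpha\Phi^{\alpha j}_\alpha\Big|^2,\qquad F=c_0+c_1n+c_2w+c_3n^2+c_4nw,$$

with six free coefficients. The squared masses of $\mathbb S,O,\tilde S_1,R_2,S_3$ are $F(0,0),F(1,0),F(2,0),F(0,1),F(1,1)$, respectively. The other two diagonal entries are

$$M^2_{H_{45}}=\tfrac14F(1,0)+\tfrac34F(2,1)+\tfrac38g,\qquad M^2_{S_1'}=\tfrac12F(0,0)+\tfrac12F(1,1)+\tfrac12g .$$

The second difference of $F$ in $n$ does not depend on $w$. Eliminating $F(2,1)$ and $g$ gives

$$8M^2_{H_{45}}+6M^2_{R_2}+10M_O^2=6M^2_{\tilde S_1}+6M^2_{S_1'}+3M^2_{\mathbb S}+9M^2_{S_3}.$$

A heavy doublet of mass $M_X$ with $\theta=\pi/4$ has $M^2_{H_{45}}=M_X^2/2$. Up to the small masses, the relation is then solved by $M_{R_2}=M_X$ and $M^2_{S_1'}=\frac53M_X^2$. We take the triplet in $\phi_d$ to be unmixed, with squared mass $\frac35M_X^2$. The two triplet thresholds cancel, which justifies the treatment in Section V.

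## Appendix D: Flavor violation

For $\tilde R_2$ exchange, the coherent conversion formula of Ref. [22] gives

$$\mathcal R_{\mu\to e}=\frac{m_\mu^5\,(V_p+2V_n)^2}{4\,\Gamma_{\rm capt}}\,\frac{|f_{11}f_{12}|^2}{M_R^4}.$$

With the nuclear inputs listed in Ref. [12], the prefactor is $3.3\times10^{10}\,{\rm GeV}^4$ for Au and $1.8\times10^{10}\,{\rm GeV}^4$ for Al. The benchmark gives $3\times10^{-14}$ and $1.7\times10^{-14}$, respectively. The present Au limit is $7\times10^{-13}$ [19].

Varying the phases at $m_1=0$ gives $2.6\le|(M_\nu)_{e\mu}|\le8.4$ meV. Together with the range of $m_{ee}$, this yields Eq. (17). The $S_3$ amplitude, proportional to $V_{us}y_{11}y_{22}/2$, is smaller by at least two orders of magnitude.

The sextet $\Sigma$ contributes to kaon mixing with coefficient

$$\frac{|f_{11}f_{22}|}{4M_\Sigma^2}\simeq(5\times10^4\ {\rm TeV})^{-2}.$$

This satisfies the $\epsilon_K$ bound, of order $(2\times10^4\ {\rm TeV})^{-2}$ [23], for any phase. The couplings of $S_3$, $O$ and $H_d$ to down-type quarks are diagonal.

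## Appendix E: Benchmark solution

We take $Y_e$ diagonal, with the sign opposite to that of $Y_d$. At 3 TeV we use

$$(m_d,m_s,m_b)=(2.14,\ 42.5,\ 2300)\ {\rm MeV},\qquad (m_e,m_\mu,m_\tau)=(0.49,\ 103,\ 1750)\ {\rm MeV}.$$

For $\tan\beta=2$, $\theta=\pi/4$ and $\mu=M_S=M_R=3$ TeV, we have $v_d=110$ GeV and $\kappa=2.47\times10^{-4}$. Equation (16) gives

$$y={\rm diag}(3.9\times10^{-5},\ 3.3\times10^{-3},\ 7.5\times10^{-2}),\qquad \kappa a_i=(20.5\ {\rm meV},\ 34.4\ {\rm eV},\ 42.3\ {\rm keV}).$$

We choose neutrino eigenvalues $(0,\ 8.65,\ -50.3)$ meV, with $s_{23}^2=0.561$ and $\delta=\pi$. The mass matrix and the solution (8) are

$$M_\nu=\begin{pmatrix}1.49&8.43&2.19\\8.43&-24.4&-27.5\\2.19&-27.5&-18.8\end{pmatrix}{\rm meV},$$

$$f=\begin{pmatrix}3.6\times10^{-2}&2.5\times10^{-4}&5.2\times10^{-8}\\2.5\times10^{-4}&-3.5\times10^{-4}&-6.5\times10^{-7}\\5.2\times10^{-8}&-6.5\times10^{-7}&-2.2\times10^{-7}\end{pmatrix}.$$

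As a check, Eq. (11) gives $C_S=-6.0\times10^{-11}$ at 3 TeV. With shell-model NMEs, the scalar term in Eq. (12) is then 8.9 meV. This equals $m_{ee}(7.3/3)^2$, as Eq. (14) requires.
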